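\documentclass[leqno]{amsproc}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{subsubsection}{section}

\theoremstyle{plain}
\newtheorem*{mainthm}{Theorem}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lemm}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}

\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\COp}{\mathsf{C}}
\newcommand{\EOp}{\mathsf{E}}
\newcommand{\POp}{\mathsf{P}}
\newcommand{\QOp}{\mathsf{Q}}
\newcommand{\ZOp}{\mathsf{Z}}

\title[Iterated loop spaces of spheres without Koszul duality]
{The cohomology of iterated loop spaces of spheres without Koszul duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Fresse's theorem that the cohomology of the $n$-fold
loop space of the $p$-profinite sphere of dimension $n-m<n$ is computed by a
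twisted free complete $E_n$-algebra on one variable. We resolve the sphere by
wedges of $(n+1)$-spheres, apply May's approximation theorem to each term, and
totalize. The result is a complete algebra on one generator, whose differential
is determined by the fact that $\Omega^m S^0$ is a point. The proof covers
every $\Sigma_*$-cofibrant model of the operads and every choice of the
twisting element. It uses neither the Koszul duality of $E_n$-operads nor the
$E_n$-homology of cochain algebras.
\end{abstract}

\maketitle

\section*{Introduction}

This article gives a direct proof of the main theorem of~\cite{Fresse}, which
describes the cohomology of $\Omega^n S^{n-m}$, after $p$-profinite completion,
in terms of $E_n$-operads.

When $Z$ is connected, the chains of $\Omega^n\Sigma^n Z$ form a free
$E_n$-algebra by May's approximation theorem~\cite{May}, and their homology was
computed by F.~Cohen~\cite{Cohen}. For the sphere $S^{n-m}$ one would have to
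take for $Z$ a sphere of dimension $-m$. Fresse found that the free algebra on
a variable of degree $-m$ does give the right answer, once it is completed and
its differential is twisted.

\medskip
Fix integers $1\leq m\leq n$ and the ground field $\FF=\FF_p$. Let $\COp_n$ be
the chain operad of little $n$-cubes, with its term of arity zero removed. We
call \emph{model} any morphism of $\Sigma_*$-cofibrant operads
$\EOp_m\to\EOp_n$ which is connected to the standard embedding
$\COp_m\to\COp_n$ by a zigzag of weak equivalences of arrows. For a variable
$x$ of degree $-m$, the free complete algebra is
\[
\widehat{\EOp}_n(x)=\prod_{r\geq 1}\EOp_n(r)\otimes_{\Sigma_r}(\FF x)^{\otimes r},
\]
with internal differential $\delta$. We write $\partial_\zeta$ for the
continuous derivation which sends $x$ to $\zeta$, and we set
$\xi\circ\zeta=\partial_\zeta(\xi)$. A \emph{twisting element} is a series
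$\omega=\sum_{r\geq 2}\omega(r)\in\widehat{\EOp}_m(x)$ of degree $-m-1$ such that
\[
\delta\omega+\omega\circ\omega=0.
\]
Its image in $\widehat{\EOp}_n(x)$ defines a differential
$\delta+\partial_\omega$, and we denote the resulting complex by
$(\widehat{\EOp}_n(x),\partial_\omega)$. We say that $\omega$ is
\emph{nondegenerate} if the cycle $\omega(2)$ is not a boundary.

The elements $\omega_m$ of~\cite{Fresse} are the twisting elements which encode
a morphism from the shifted $L_\infty$-operad to $\EOp_m$ preserving the
bracket in homology. This condition says that the norm of $\omega_m(2)$
represents the bracket in $H_{m-1}(\EOp_m(2))$. The bracket is nonzero and the
norm is a chain map, so these elements are nondegenerate. The following
statement therefore includes both the main theorem of~\cite{Fresse} and its
extension to arbitrary models in~\cite[\S 4]{Fresse}.

\begin{mainthm}[Fresse]
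For every model $\EOp_m\to\EOp_n$ and every nondegenerate twisting element
$\omega\in\widehat{\EOp}_m(x)$, there are isomorphisms
\[
\widetilde H^j(\Omega^n\widehat{S^{n-m}})\cong
H_{-j}\bigl((\widehat{\EOp}_n(x),\partial_\omega)^{\vee}\bigr),
\qquad j\in\mathbb{Z},
\]
where $(-)^\vee$ is the continuous dual.
\end{mainthm}

As in~\cite{Fresse}, the left-hand side is
$\colim_\alpha\widetilde H^j(\Omega^n S^{n-m}_\alpha)$, where $S^{n-m}_\alpha$
runs over the $p$-finite approximations of the sphere. The cohomology is
reduced because our algebras have no unit. Adjoining a unit gives the unreduced
statement.

\medskip
The proof in~\cite{Fresse} identifies both sides with the $E_n$-homology of the
cochain algebra of the sphere. On one side it needs the $E_\infty$-structure of
the bar complex and the comparison of iterated bar complexes with
$E_n$-homology~\cite{FresseBar,FresseIterated}. On the other it needs the
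Koszul self-duality of $E_n$-operads, together with the fact that this duality
exchanges the embeddings $\EOp_{n-1}\to\EOp_n$ with the suspension morphisms
which govern the cochains of spheres~\cite{FresseKoszul}. There are now more
conceptual approaches to these results (see
\cite{AyalaFrancis,ChingSalvatore,HeutsLand}). Our point is that the theorem
does not require them.

The argument runs as follows. We resolve $S^{n-m}$ by a cosimplicial space
whose terms are wedges of $(n+1)$-spheres. After looping $n$ times, the chains
of each term form a free $E_n$-algebra. We filter these algebras by word length
and totalize. This gives a complete $E_n$-algebra which computes the desired
cohomology, and whose associated graded algebra is free on one element $t$ of
degree $-m$. It remains to find $\delta t$. The map
$\Omega^mS^0\to\Omega^nS^{n-m}$ reduces this question to the case $n=m$. There
the algebra is acyclic, because $\Omega^mS^0$ is a point. Acyclicity and a
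dimension count then allow us to choose $t$ with $\delta t=\omega(t)$.

Besides standard homotopical algebra, we use four classical facts, each stated
where it is needed: the homotopy dimension of configuration spaces, the
existence of functorial $p$-profinite completions, the Eilenberg--Moore
theorem, and May's theorem.

\medskip
Several ideas come from earlier work. The closest is the description by
Arone~\cite{Arone} and Ahearn--Kuhn~\cite{AhearnKuhn} of the Goodwillie tower
of $\Sigma^\infty\Omega^nY$. The latter authors identify its layers, by
equivariant duality, with the summands of the free $E_n$-algebra on
$\Sigma^{-n}Y$, compatibly with suspension. Our complete algebra is designed to
play the role of this tower, although we use no result about it. Resolutions by
joins with skeleta of simplices are due to Hopkins~\cite{Hopkins},
Goerss~\cite{Goerss} and Eldred~\cite{Eldred}. The word length filtration is
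that of Harper--Hess~\cite{HarperHess} and Kuhn--Pereira~\cite{KuhnPereira}.
Lemma~\ref{Looping} is an easy relative of the convergence theorems of
Bousfield~\cite{Bousfield} and Shipley~\cite{Shipley}. The dimension count is
the one which underlies Fresse's construction of $\omega_m$
in~\cite{FresseKoszul}, and Lemma~\ref{Lifting} reproves a lemma
of~\cite[\S 4]{Fresse}.

\medskip
After a preliminary section on conventions, we show in~\S\ref{Recognition} how
to recognize the twisted algebra when $n=m$. In~\S\ref{Resolution} we construct
the resolution of the sphere and prove that it can be looped.
In~\S\ref{Totalization} we totalize and obtain the theorem for a convenient
class of models. In~\S\ref{Invariance} we pass to arbitrary models.

\section*{Conventions and background}

\subsubsection{Dg-modules and operads}
Dg-modules are $\mathbb{Z}$-graded over $\FF$, with a differential $\delta$ of
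degree $-1$, and weak equivalences are quasi-isomorphisms. We write $\Sigma M$
for the suspension of $M$, $M^*$ for its linear dual, and $\FF[i]$ for $\FF$
placed in degree~$i$.

All operads vanish in arity zero. The free $\QOp$-algebra on $W$ is
$\QOp(W)=\bigoplus_{r\geq1}\QOp(r)\otimes_{\Sigma_r}W^{\otimes r}$, and we call
$r$ the weight. An operad $\QOp$ is $\Sigma_*$-cofibrant if each $\QOp(r)$ is a
projectively cofibrant complex of $\FF[\Sigma_r]$-modules. For such operads,
$\QOp(r)\otimes_{\Sigma_r}M$ preserves weak equivalences in both $\QOp$
and~$M$.

We write $C_*$ and $C^*$ for normalized chains and cochains, and we identify a
simplicial set with its realization. For a pointed space $Y$, we set
$\bar C_*(Y)=\ker(C_*(Y)\to\FF)\cong C_*(Y,*)$ and
$\bar C^*(Y)=\bar C_*(Y)^*$. The action of little cubes makes
$\bar C_*(\Omega^nY)$ a $\COp_n$-algebra.

\subsubsection{Complete algebras}
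A filtered algebra $T$ has a filtration $T=F^1T\supset F^2T\supset\cdots$ by
dg-submodules such that operations send
$F^{r_1}T\otimes\dots\otimes F^{r_k}T$ to $F^{r_1+\dots+r_k}T$. Free algebras
are filtered by weight. We set
\[
\gr^rT=F^rT/F^{r+1}T,\qquad \gr T=\bigoplus_r\gr^rT,\qquad
T^\vee=\colim_s\,(T/F^sT)^*,
\]
and we call $T$ complete if $T=\lim_sT/F^sT$. A \emph{filtered equivalence} is
a filtered morphism which is a weak equivalence on each $\gr^r$. It induces
weak equivalences on the quotients by $F^s$, hence on continuous duals.

\subsubsection{Realization and totalization}\label{Simplicial}
The realization $|M_\bullet|$ of a simplicial dg-module is the direct sum total
complex of its normalization. It is exact, commutes with filtered colimits, and
preserves levelwise weak equivalences. The shuffle map
$|M_\bullet|\otimes|M'_\bullet|\to|M_\bullet\otimes M'_\bullet|$ is an
associative and symmetric weak equivalence. In particular, the realization of a
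simplicial $\QOp$-algebra is a $\QOp$-algebra.

The conormalization $N^qA=A^q/\sum_{i\geq1}d^iA^{q-1}$ of a cosimplicial
dg-module is a natural direct summand of $A^q$, and its coboundary is induced
by $d^0$. The totalization is
\begin{equation}\label{End}
\Tot A=\prod_{q\geq0}\Sigma^{-q}N^qA\;\cong\;
\int_{[q]\in\Delta}A^q\otimes C^*(\Delta^q).
\end{equation}
It is exact and preserves levelwise weak equivalences, since its filtration by
$q$ is complete. If $N^qA$ is acyclic for all $q$ beyond some $q_0$, then the
natural map
\begin{equation}\label{Dual}
|A^*|\longrightarrow(\Tot A)^*
\end{equation}
is a weak equivalence. Indeed, both sides contain the dual of
$\prod_{q\leq q_0}\Sigma^{-q}N^qA$ as a subcomplex with acyclic quotient.

\section{Complete algebras on one generator}\label{Recognition}

In this section we show that an acyclic complete $E_m$-algebra on one generator
is presented by any nondegenerate twisting element. We let $\POp$ be a
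$\Sigma_*$-cofibrant operad weakly equivalent to $\COp_m$.

\subsubsection{Generators}\label{Generators}
Let $T$ be a complete algebra over an operad $\QOp$. A \emph{generator} of $T$
is an element $t$ of degree $-m$ such that $\delta t\in F^2T$ and the morphism
$\QOp(\FF x)\to\gr T$ which sends $x$ to the class of $t$ in $\gr^1T$ is a weak
equivalence. This property is unchanged if we add an element of $F^2T$ to $t$,
or if we multiply $t$ by a nonzero scalar.

Any series $\xi\in\widehat\QOp(x)$ has a value $\xi(t)\in T$. If a generator
satisfies $\delta t=\eta(t)$ for a twisting element $\eta$, then evaluation at
$t$ is a chain map
\[
(\widehat\QOp(x),\partial_\eta)\longrightarrow T.
\]
It is a filtered equivalence, because $\partial_\eta$ raises the weight.

\begin{lemm}\label{Dimension}
The module $H_{-m-1}(\POp(r)\otimes_{\Sigma_r}(\FF x)^{\otimes r})$ vanishes
for $r\geq3$, and has dimension at most one for $r=2$.
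\end{lemm}

\begin{proof}
This module is the homology of the space of unordered configurations of $r$
points in $\mathbb{R}^m$, with coefficients in a local system of rank one, in
degree
\[
mr-m-1=(m-1)(r-1)+(r-2).
\]
That space has the homotopy type of a cell complex of dimension $(m-1)(r-1)$
(see~\cite{FoxNeuwirth} and~\cite[\S3]{BlagojevicZiegler}). For $r=2$ we can
take $\mathbb{R}P^{m-1}$, which has one top cell.
\end{proof}

\begin{lemm}\label{Solving}
Let $t$ be a generator of a complete $\POp$-algebra $T$, and let
$\eta\in\widehat\POp(x)$ be a twisting element, possibly zero. If
$[\delta t]=[\eta(t)]$ in $H_{-m-1}(\gr^2T)$, then we can change $t$ by an
element of $F^2T$ so that $\delta t=\eta(t)$.
\end{lemm}

\begin{proof}
Suppose that the error $e=\delta t-\eta(t)$ lies in $F^rT$, with $r\geq2$. We
differentiate $\eta(t)$ and substitute $\eta(t)+e$ for $\delta t$. The terms
which contain $e$ lie in $F^{r+1}T$, since $\eta$ has no term of weight one.
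Hence
\begin{equation}\label{Error}
\delta e\equiv-(\delta\eta+\eta\circ\eta)(t)\pmod{F^{r+1}T},
\end{equation}
and $e$ is a cycle of degree $-m-1$ in $\gr^rT$. This cycle is a boundary, by
hypothesis if $r=2$ and by Lemma~\ref{Dimension} if $r\geq3$. Choose
$u\in F^rT$ with $e\equiv\delta u$ modulo $F^{r+1}T$. Since
$\eta(t-u)\equiv\eta(t)$ modulo $F^{r+1}T$, the error of $t-u$ lies in
$F^{r+1}T$. The successive corrections converge because $T$ is complete.
\end{proof}

\begin{prop}\label{Presentation}
Let $T$ be a complete $\POp$-algebra which has a generator, and assume that
$T^\vee$ is acyclic. For every nondegenerate twisting element
$\omega\in\widehat\POp(x)$, there is a generator $t$ of $T$ such that
$\delta t=\omega(t)$.
\end{prop}

\begin{proof}
Let $t$ be any generator. The class $[\delta t]\in H_{-m-1}(\gr^2T)$ is
nonzero. Otherwise Lemma~\ref{Solving}, with $\eta=0$, would give a filtered
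equivalence $(\widehat\POp(x),0)\to T$. This is impossible, because the
continuous dual of the untwisted algebra has the direct summand
$(\POp(1)\otimes\FF x)^*\simeq\FF[m]$.

The class $[\omega(t)]$ is also nonzero, by nondegeneracy. By
Lemma~\ref{Dimension}, we have $[\delta t]=c[\omega(t)]$ for a scalar $c\neq0$.
Then $[\delta(ct)]=c^2[\omega(t)]=[\omega(ct)]$, and we apply
Lemma~\ref{Solving} to the generator $ct$.
\end{proof}

\section{A cosimplicial resolution of the sphere}\label{Resolution}

We now express the cohomology of $\Omega^n\widehat{S^{n-m}}$ in terms of
$n$-fold loop spaces of wedges of $(n+1)$-spheres. No operad occurs in this
section.

\subsubsection{Resolutions}
For a tower of pointed spaces $Y=\{Y_s\}$, we set
$\bar C^*(Y)=\colim_s\bar C^*(Y_s)$ and $\Omega Y=\{\Omega Y_s\}$. We regard a
space as a constant tower. A coaugmented cosimplicial tower
$Y^{-1}\to Y^\bullet$ is a \emph{resolution} if
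$|\bar C^*(Y^\bullet)|\to\bar C^*(Y^{-1})$ is a weak equivalence. When
$Y^\bullet$ is constant in the cosimplicial direction, this just says that
$Y^{-1}\to Y^0$ is a cohomology isomorphism.

Let $K^q$ be the $m$-skeleton of $\Delta^q$. We take the cone on $K^q$ and
collapse its base, and we then suspend:
\[
X^q=(K^q*\Delta^0)/K^q,\qquad Y^q=X^q\wedge S^{n-m}.
\]
The cone point defines coaugmentations $S^0\to X^\bullet$ and
$S^{n-m}\to Y^\bullet$. Since $K^q$ is equivalent to a finite, possibly empty,
wedge of $m$-spheres, $X^q$ is equivalent to a finite wedge of $(m+1)$-spheres,
and $Y^q$ to a finite wedge of $(n+1)$-spheres. We set $L^q=H_{m+1}(X^q)$,
regarded as a module in degree zero.

\begin{lemm}\label{Cone}
The map $S^{n-m}\to Y^\bullet$ is a resolution. Moreover, we have
$\Tot(\Sigma L)\simeq\FF[-m]$, and $N^q(L^{\otimes r})=0$ for $q>r(m+1)$.
\end{lemm}

\begin{proof}
Let $M^q=\bar C_*(X^q)$. This complex lies in degrees $0\leq j\leq m+1$, and
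$M_j^q$ has as a basis the subsets of $\{0,\dots,q\}$ with $j$ elements. A
basis of $N^qM_j$ is formed by the subsets which contain $\{1,\dots,q\}$. For
fixed $j\geq1$ there are only two of these, namely $\{0,\dots,j-1\}$ for
$q=j-1$ and $\{1,\dots,j\}$ for $q=j$, and $d^0$ sends the first to the second.
Thus $NM_j$ is acyclic for $j\geq1$, while $M_0$ is the constant module
$\bar C_*(S^0)=\FF$.

It follows that $\FF\to\Tot M$ is a weak equivalence of finite dimensional
complexes. By duality, $S^0\to X^\bullet$ is a resolution. So is
$S^{n-m}\to Y^\bullet$, because smashing with a sphere shifts reduced chains,
up to a natural weak equivalence.

The inclusion of top cycles $\Sigma^{m+1}L\to M$ is a levelwise weak
equivalence, which gives $\Tot(\Sigma L)\simeq\FF[-m]$. Finally,
$N^q(L^{\otimes r})$ embeds in $N^q(M_{m+1}^{\otimes r})$. The latter is
spanned by the $r$-tuples of subsets with $m+1$ elements whose union contains
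$\{1,\dots,q\}$, and there are none when $q>r(m+1)$.
\end{proof}

\subsubsection{Profinite completion and the Eilenberg--Moore theorem}\label{Classical}
A space is $p$-finite if it has finitely many components, and each component
has finitely many nontrivial homotopy groups, all of which are finite
$p$-groups. We call a pointed space \emph{admissible} if it is $p$-finite, or
simply connected with finitely generated homotopy groups. We use two classical
results.

(a) The $p$-profinite completion of a finite pointed simplicial set $U$ is
represented by a functorial tower $U\to\widehat U=\{U_s\}$ of pointed
$p$-finite spaces, and $\colim_sH^*(U_s)\cong H^*(U)$. One can take for $U_s$
the $s$th Postnikov section of the $s$th stage of the Bousfield--Kan tower (see
\cite[Chapter III]{BousfieldKan} and~\cite{Morel,Isaksen}). The left-hand side
of the theorem is thus the cohomology of
$\bar C^*(\Omega^n\widehat{S^{n-m}})$.

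(b) For admissible $U$, there is a natural zigzag of weak equivalences between
$\bar C^*(\Omega U)$ and the bar complex
$\bigoplus_{j\geq1}(\Sigma\bar C^*(U))^{\otimes j}$ of the cup product algebra.
This is the theorem of Eilenberg--Moore~\cite{EilenbergMoore} for the path
fibration. The $p$-finite case is due to Dwyer~\cite{Dwyer}, whose nilpotence
hypothesis holds because a finite $p$-group acts nilpotently on every
$\FF_p$-module. Components away from the base point play no role, since they
split off a factor of the algebra $C^*(U)$ which does not affect
$\mathrm{Tor}^{C^*(U)}(\FF,\FF)$.

\begin{lemm}\label{Looping}
If $U^{-1}\to U^\bullet$ is a resolution in which all towers consist of
admissible spaces, then $\Omega U^{-1}\to\Omega U^\bullet$ is a resolution.
\end{lemm}

\begin{proof}
The bar complex commutes with filtered colimits. By~\S\ref{Classical}(b), we
can therefore replace $\bar C^*(\Omega U^q)$ by the bar complex of
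$\bar C^*(U^q)$, for all $q\geq-1$. The filtration by tensor length is
increasing and exhaustive, so it is enough to see that the second map in
\[
|\bar C^*(U^\bullet)|^{\otimes j}\longrightarrow
|\bar C^*(U^\bullet)^{\otimes j}|\longrightarrow\bar C^*(U^{-1})^{\otimes j}
\]
is a weak equivalence for each $j$. The first map is the shuffle equivalence,
and the composite is the $j$th tensor power of a weak equivalence.
\end{proof}

\begin{prop}\label{Convergence}
The complexes $|\bar C^*(\Omega^nY^\bullet)|$ and
$\bar C^*(\Omega^n\widehat{S^{n-m}})$ are weakly equivalent. They are acyclic
when $n=m$.
\end{prop}

\begin{proof}
Consider the maps
\[
|\bar C^*(\Omega^nY^\bullet)|\longleftarrow
|\bar C^*(\Omega^n\widehat{Y^\bullet})|\longrightarrow
\bar C^*(\Omega^n\widehat{S^{n-m}}).
\]
By Lemma~\ref{Cone} and~\S\ref{Classical}(a), the map
$\widehat{S^{n-m}}\to\widehat{Y^\bullet}$ is a resolution. Loop spaces of
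$p$-finite spaces are $p$-finite, so $n$ applications of Lemma~\ref{Looping}
show that the right-hand map is a weak equivalence.

The space $Y^q$ is finite and $n$-connected, so $\Omega^iY^q$ is admissible for
$i<n$. We can therefore also apply Lemma~\ref{Looping} $n$ times to the
cohomology isomorphism $Y^q\to\widehat{Y^q}$, for each $q$. Thus the left-hand
map is a weak equivalence.

The same argument applies to $S^0\to\widehat{S^0}$, because $S^0$ is
$p$-finite. It gives
$\bar C^*(\Omega^m\widehat{S^0})\simeq\bar C^*(\Omega^mS^0)=0$.
\end{proof}

\section{The complete algebra of the resolution}\label{Totalization}

In this section we turn the resolution into a complete algebra on one
generator, and we identify this algebra by Proposition~\ref{Presentation}. For
this we need operads which act both on loop spaces and on totalizations.

\subsubsection{Adapted models}\label{Adapted}
Let $\ZOp$ be the Barratt--Eccles operad. It has an augmentation to the
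commutative operad, given by weak equivalences $\ZOp(r)\to\FF$. It acts
naturally on the cochains of simplicial sets, and a $0$-cycle
$\mu_r\in\ZOp(r)$ of augmentation $1$ acts as the iterated cup
product~\cite{BergerFresse}. Any operad with these properties would serve.

We call a model $\POp\to\QOp$ \emph{adapted} if it is equipped with a weak
equivalence of arrows to $\COp_m\to\COp_n$, and with compatible operad
morphisms $\POp\to\POp\otimes\ZOp$ and $\QOp\to\QOp\otimes\ZOp$ which are
sections of the augmentations. The tensor products are taken in each arity. We
fix an adapted model throughout this section. The identity of $\POp$ is then an
adapted model for the pair $(m,m)$, so every statement about $(\QOp,n)$ also
applies to $(\POp,m)$.

If $A^\bullet$ is a cosimplicial $\QOp$-algebra, then the end~\eqref{End} is a
limit of $\QOp\otimes\ZOp$-algebras, and the section makes $\Tot A$ a
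$\QOp$-algebra. To describe this action, consider for any cosimplicial
dg-module $V^\bullet$ the composite
\begin{align*}
\theta_r\colon\ \QOp(r)\otimes_{\Sigma_r}(\Tot V)^{\otimes r}
&\longrightarrow\QOp(r)\otimes_{\Sigma_r}\bigl(\ZOp(r)\otimes(\Tot V)^{\otimes r}\bigr)\\
&\longrightarrow\QOp(r)\otimes_{\Sigma_r}\Tot(V^{\otimes r})
\longrightarrow\Tot\bigl(\QOp(r)\otimes_{\Sigma_r}V^{\otimes r}\bigr).
\end{align*}
The first map comes from the section, the second from the action of $\ZOp$ on
$C^*(\Delta^q)$, and the third is the canonical one. The action on $\Tot A$ is
$\theta_r$ followed by the totalization of the action on $A^\bullet$.

\begin{lemm}\label{Powers}
Let $V^\bullet$ be a cosimplicial dg-module with
$H_*(V^\bullet)\cong\Sigma L^\bullet$. Then $\Tot V\simeq\FF[-m]$, each
$\theta_r$ is a weak equivalence, and
$N^q(\QOp(r)\otimes_{\Sigma_r}V^{\otimes r})$ is acyclic for $q>r(m+1)$.
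\end{lemm}

\begin{proof}
The assertions are invariant under levelwise weak equivalences. Truncation
gives such equivalences $V\leftarrow\tau_{\geq1}V\to\Sigma L$, so we may assume
that $V=\Sigma L$. The first and last assertions then follow from
Lemma~\ref{Cone}, since $N^q$ commutes with $\QOp(r)\otimes_{\Sigma_r}(-)$.

By the same lemma, the products which define our totalizations are finite, so
the third map in $\theta_r$ is an isomorphism. The first map is a section of
the weak equivalence induced by $\ZOp(r)\to\FF$. The second is induced by the
equivariant map $\ZOp(r)\otimes(\Tot V)^{\otimes r}\to\Tot(V^{\otimes r})$. Its
restriction along the weak equivalence $\FF\mu_r\to\ZOp(r)$ is the
Alexander--Whitney map, so it is a weak equivalence by the Eilenberg--Zilber
theorem.
\end{proof}

We use the approximation theorem in the following form.

\begin{thm}[May~\cite{May}]\label{Approximation}
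For a connected pointed CW complex $Z$, the map $Z\to\Omega^n\Sigma^nZ$ induces
a weak equivalence $\COp_n(\bar C_*(Z))\to\bar C_*(\Omega^n\Sigma^nZ)$.
\end{thm}

\begin{proof}[Translation to chains]
May proves that the free little cubes space $\mathcal{C}_nZ$ is weakly
equivalent to $\Omega^n\Sigma^nZ$, and that it is filtered by cofibrations with
quotients $\mathcal{C}_n(r)_+\wedge_{\Sigma_r}Z^{\wedge r}$
\cite[\S 2 and \S 6]{May}. The map
$\COp_n(\bar C_*(Z))\to\bar C_*(\mathcal{C}_nZ)$ sends weights $\leq r$ to the
$r$th stage. On the quotients it is the shuffle map, which is a weak
equivalence because $\Sigma_r$ acts freely on $\mathcal{C}_n(r)$.
\end{proof}

\subsubsection{The word length filtration}
By this theorem, the $\POp$-algebra $A^q=\bar C_*(\Omega^mX^q)$ is weakly
equivalent to a free algebra, but not naturally in $q$. To obtain a natural
filtration we use the monadic bar construction~\cite[\S9]{May}. We set
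\[
B^q=B^q_{\QOp}=B(\QOp,\POp,A^q)=\bigl|\,[k]\mapsto\QOp(\POp^k(A^q))\,\bigr|,
\]
where $\POp^k$ is the $k$th iterate of the free algebra monad. Let $F^rB^q$ be
spanned by the terms whose outer operation, in $\QOp$, has arity at least $r$.
Faces and degeneracies do not lower this arity, so $B^\bullet$ is a
cosimplicial filtered $\QOp$-algebra. We write
$V^\bullet=V^\bullet_{\QOp}=\gr^1B^\bullet$.

Smashing with $S^{n-m}$ gives a map $\Omega^mX^q\to\Omega^nY^q$ which commutes
with the action of little $m$-cubes. We obtain a morphism of $\POp$-algebras
$A^q\to\bar C_*(\Omega^nY^q)$, and hence a morphism of cosimplicial
$\QOp$-algebras $\epsilon\colon B^\bullet\to\bar C_*(\Omega^nY^\bullet)$.

\begin{lemm}\label{Levelwise}
For every $q\geq0$, we have $H_i(F^rB^q)=0$ for $i<r$, and the natural maps
\[
\epsilon\colon B^q\to\bar C_*(\Omega^nY^q),\qquad
\QOp(V^q)\to\gr B^q,\qquad V^q_{\POp}\to V^q_{\QOp}
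\]
are weak equivalences. Moreover, $H_*(V^\bullet)\cong\Sigma L^\bullet$ as
cosimplicial modules.
\end{lemm}

\begin{proof}
Choose a wedge of circles $Z$ and a pointed equivalence $\Sigma^mZ\to X^q$. The
homology of $W=\bar C_*(Z)$ lies in degree $1$, and $\POp(W)\to A^q$ is a weak
equivalence by Theorem~\ref{Approximation}. Consider the morphism of filtered
$\QOp$-algebras
\[
\iota\colon\QOp(W)\longrightarrow B(\QOp,\POp,\POp(W))\longrightarrow B^q.
\]
Both arrows are weak equivalences on each $F^r$. For the first, this follows
from the extra degeneracy given by $W\to\POp(W)$, which preserves the
filtration. For the second, it holds in each simplicial degree, because $\POp$
and $\QOp$ are $\Sigma_*$-cofibrant.

Thus $F^rB^q$ is equivalent to
$\bigoplus_{k\geq r}\COp_n(k)\otimes_{\Sigma_k}H_*(W)^{\otimes k}$, which lies
in degrees $\geq r$. The composite $\epsilon\iota$ is the weak equivalence
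which Theorem~\ref{Approximation} associates to $\Sigma^nZ\simeq Y^q$. Hence
$\epsilon$ is a weak equivalence.

The map $\gr\iota\colon\QOp(W)\to\gr B^q$ is also a weak equivalence. In weight
one, it shows that $W\to V^q_{\QOp}$ is a weak equivalence, and the same holds
for $W\to V^q_{\POp}$. This proves the assertion on
$V^q_{\POp}\to V^q_{\QOp}$. It also proves the assertion on
$\QOp(V^q)\to\gr B^q$, since $\gr\iota$ is the composite of this map with the
weak equivalence $\QOp(W)\to\QOp(V^q)$.

Finally, the homology of $V^q$ lies in degree $1$, and we have isomorphisms
\[
H_1(V^q)\longleftarrow H_1(B^q)\xrightarrow{\ \epsilon\ }H_1(\Omega^nY^q)
\longrightarrow H_{n+1}(Y^q)\cong L^q.
\]
The first comes from the connectivity of $F^2B^q$. The third is the homology
suspension, which is bijective by the Hurewicz theorem. None of these maps
involves $Z$, and they are natural in $[q]$.
\end{proof}

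\subsubsection{The complete algebra}
We define
\[
T_{\QOp}=\lim_s\,\Tot(B^\bullet/F^sB^\bullet),
\]
and we let $F^sT_{\QOp}$ be the kernel of the projection to the $s$th term.
Since $\Tot$ is exact, the maps of this tower are surjective. Hence $T_{\QOp}$
is a complete $\QOp$-algebra with
$T_{\QOp}/F^sT_{\QOp}=\Tot(B^\bullet/F^sB^\bullet)$ and
$\gr^rT_{\QOp}=\Tot(\gr^rB^\bullet)$. The morphism $\POp\to\QOp$ induces a
morphism of complete $\POp$-algebras $T_{\POp}\to T_{\QOp}$, because the two
sections of~\S\ref{Adapted} are compatible.

\begin{prop}\label{Complete}
The algebra $T_{\POp}$ has a generator, and the morphism
$T_{\POp}\to T_{\QOp}$ sends generators to generators. Moreover,
$T_{\QOp}^\vee$ is weakly equivalent to $|\bar C^*(\Omega^nY^\bullet)|$.
\end{prop}

\begin{proof}
By Lemmas~\ref{Powers} and~\ref{Levelwise}, we have
$\gr^1T_{\QOp}=\Tot V\simeq\FF[-m]$, and both maps in
\[
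\QOp(r)\otimes_{\Sigma_r}(\Tot V)^{\otimes r}\xrightarrow{\ \theta_r\ }
\Tot\bigl(\QOp(r)\otimes_{\Sigma_r}V^{\otimes r}\bigr)\longrightarrow
\Tot(\gr^rB^\bullet)
\]
are weak equivalences. Their composite is the part of weight $r$ of the action
map $\QOp(\gr^1T_{\QOp})\to\gr T_{\QOp}$. The generators of $T_{\QOp}$ are
therefore exactly the lifts of the cycles of degree $-m$ in $\gr^1T_{\QOp}$
which are not boundaries. The same is true for $T_{\POp}$, and
$\gr^1T_{\POp}\to\gr^1T_{\QOp}$ is a weak equivalence by Lemma~\ref{Levelwise}.
This proves the assertions on generators.

The same two lemmas show that $N^q(\gr^rB^\bullet)$ is acyclic for $q>r(m+1)$.
Hence $N^q(B^\bullet/F^sB^\bullet)$ is acyclic for $q>s(m+1)$, and the
map~\eqref{Dual} gives the first weak equivalence in
\[
T_{\QOp}^\vee\xleftarrow{\ \sim\ }\colim_s\,|(B^\bullet/F^sB^\bullet)^*|
\xrightarrow{\ \sim\ }|(B^\bullet)^*|
\xleftarrow{\ \sim\ }|\bar C^*(\Omega^nY^\bullet)|.
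\]
For the second, we move the colimit inside the realization and use that
$H_i(B^q)\to H_i(B^q/F^sB^q)$ is bijective for $s>i$. The third is dual
to~$\epsilon$.
\end{proof}

\begin{thm}\label{AdaptedCase}
The theorem of the introduction holds for adapted models.
\end{thm}

\begin{proof}
Let $\omega\in\widehat\POp(x)$ be a nondegenerate twisting element. By
Propositions~\ref{Complete} and~\ref{Convergence}, we have
$T_{\QOp}^\vee\simeq\bar C^*(\Omega^n\widehat{S^{n-m}})$. The same
propositions, applied to $(\POp,m)$, show that $T_{\POp}$ has a generator and
that $T_{\POp}^\vee$ is acyclic. Proposition~\ref{Presentation} then gives a
generator $t$ of $T_{\POp}$ with $\delta t=\omega(t)$. Its image in $T_{\QOp}$
is a generator which satisfies the same equation. By~\S\ref{Generators}, we
obtain a filtered equivalence $(\widehat\QOp(x),\partial_\omega)\to T_{\QOp}$,
and we pass to continuous duals.
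\end{proof}

\section{Independence of the model}\label{Invariance}

It remains to replace an arbitrary model by an adapted one, and to lift the
twisting element. Operads which vanish in arity zero form a model category, in
which the weak equivalences are the quasi-isomorphisms and the fibrations are
the surjections~\cite{Hinich}. Its cofibrant objects are
$\Sigma_*$-cofibrant (see~\cite{BergerMoerdijk}).

\begin{lemm}\label{Replacement}
Every model $\EOp_m\to\EOp_n$ is the target of a surjective weak equivalence of
arrows from an adapted model $\POp\to\QOp$.
\end{lemm}

\begin{proof}
Give the category of arrows of operads the model structure with objectwise weak
equivalences and fibrations, and let $\POp\to\QOp$ be a cofibrant arrow with an
acyclic fibration to $\EOp_m\to\EOp_n$. Both $\POp$ and $\QOp$ are cofibrant.
Since every arrow is fibrant, the zigzag which connects $\POp\to\QOp$ to
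$\COp_m\to\COp_n$ is represented by a single weak equivalence. The augmentation
from $\POp\otimes\ZOp\to\QOp\otimes\ZOp$ to $\POp\to\QOp$ is an acyclic
fibration with cofibrant target, so it has a section.
\end{proof}

\begin{lemm}\label{Lifting}
Let $\POp\to\EOp_m$ be a surjective weak equivalence of $\Sigma_*$-cofibrant
operads. Every twisting element $\omega\in\widehat\EOp_m(x)$ lifts to a
twisting element of $\widehat\POp(x)$.
\end{lemm}

\begin{proof}
The map $\widehat\POp(x)\to\widehat\EOp_m(x)$ is surjective, and its kernel $J$
is acyclic in each weight. Choose a lift $\eta\in F^2\widehat\POp(x)$ of
$\omega$. Then $\kappa=\delta\eta+\eta\circ\eta$ lies in $J$. The derivation
$D=\delta+\partial_\eta$ satisfies $D^2=\partial_\kappa$, so the identity
$D(D^2x)=D^2(Dx)$ reads
\begin{equation}\label{Bianchi}
\delta\kappa=\eta\circ\kappa-\kappa\circ\eta.
\end{equation}
If $\kappa\in F^rJ$, with $r\geq2$, then the right-hand side lies in $F^{r+1}$.
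The term of weight $r$ of $\kappa$ is therefore a cycle, hence equal to
$\delta u$ for some $u\in J$ of weight $r$. Replacing $\eta$ by $\eta-u$ moves
$\kappa$ into $F^{r+1}J$, and these corrections converge.
\end{proof}

\begin{proof}[Proof of the theorem of the introduction]
Choose $\POp\to\QOp$ as in Lemma~\ref{Replacement}, and lift $\omega$ to a
twisting element $\eta\in\widehat\POp(x)$ by Lemma~\ref{Lifting}. This lift is
nondegenerate, since its image is. The map
$(\widehat\QOp(x),\partial_\eta)\to(\widehat\EOp_n(x),\partial_\omega)$ is a
filtered equivalence, because $\QOp\to\EOp_n$ is a weak equivalence of
$\Sigma_*$-cofibrant operads. We conclude by Theorem~\ref{AdaptedCase}.
\end{proof}

\subsubsection{Remark: existence of the twisting element}
The theorem takes $\omega$ as given, but the algebra $T=T_{\POp}$ also produces
such an element. Let $t$ be a generator and let $\eta\in F^2\widehat\POp(x)$
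have degree $-m-1$. Suppose that $e=\delta t-\eta(t)$ and
$\kappa=\delta\eta+\eta\circ\eta$ both lie in $F^r$, as they do for $r=2$ and
$\eta=0$. The computations~\eqref{Error} and~\eqref{Bianchi} give
$\delta e\equiv-\kappa(t)$ and $\delta\kappa\equiv0$ modulo $F^{r+1}$. Since
$\gr^r\widehat\POp(x)\to\gr^rT$ has an acyclic mapping cone, there are
$v\in F^r\widehat\POp(x)$ and $u\in F^rT$ with $\kappa\equiv-\delta v$ and
$e\equiv v(t)+\delta u$. Replacing $(\eta,t)$ by $(\eta+v,t-u)$ moves both $e$
and $\kappa$ into $F^{r+1}$.

In the limit, $\eta$ is a twisting element and $\delta t=\eta(t)$. It is
nondegenerate, because the first paragraph of the proof of
Proposition~\ref{Presentation} shows that $[\delta t]\neq0$. Its image in
$\widehat\EOp_m(x)$ is a nondegenerate twisting element for the given model.

\end{document}
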